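\documentclass[10pt,a4paper,twoside]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{\bf Definition}[section]
\newtheorem{lemma}[definition]{\bf Lemma}
\newtheorem{theorem}[definition]{\bf Theorem}
\newtheorem{proposition}[definition]{\bf Proposition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\ve}{\varepsilon}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ta}{\widetilde{\mathfrak{a}}}
\newcommand{\wt}{\widetilde}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\numberwithin{equation}{section}

\begin{document}

\title{Non-scattering Herglotz waves for ellipsoids in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{35P25, 35R30, 35J05}
\keywords{Non-scattering wave numbers, transmission eigenvalues,
  Herglotz waves, far field operator}

\begin{abstract}
We determine the wave numbers at which an ellipsoid in $\R^d$ of
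eccentricity $\ve$ and constant refractive index $n>1$ fails to scatter
some Herglotz wave, for all $d\ge2$ and $n\ve^2\ne1$. If $n\ve^2<1$, this
happens at every positive transmission eigenvalue, and the kernel of the
far field operator is isomorphic to the full eigenspace. If $n\ve^2>1$,
the far field operator is injective at every wave number.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{hv}, N.~Hovsepyan and M.~Vogelius ask whether the disk is the
only simply connected domain of constant refractive index which can fail
to scatter an incident wave. The problem makes sense in every dimension.
A wave can pass a body unscattered only if its wave number is a
transmission eigenvalue, and every homogeneous body has infinitely many
positive ones (\cite{cgh}). A transmission eigenfunction, however, is
defined inside the body only. The survey \cite{cvsurvey} by F.~Cakoni and
M.~Vogelius raises the question whether, for a body with analytic
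boundary, it can be the restriction of a physical incident field such as
a Herglotz wave. Herglotz waves are the relevant class for inverse
scattering, since the unscattered ones form the kernel of the far field
operator. For a ball the answer is positive by separation of variables.

Most work on other shapes points in the opposite direction. Corners and
edges always scatter (\cite{bps}, \cite{eh}), and free boundary methods
show that a non-scattering Lipschitz boundary is analytic wherever the
incident wave does not vanish (\cite{cv}, \cite{ss}). The non-scattering
domains constructed in \cite{ss} and \cite{klss} carry a variable index
adapted to the wave. For a planar ellipse, M.~Vogelius and J.~Xiao proved
that a fixed Herglotz density is non-scattering for at most finitely many
wave numbers (\cite{vx}, see also \cite{xiao}), and \cite{hv},
\cite{hov} give conditions on an incident wave which force it to be
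scattered. These results on analytic bodies concern the plane, and they
leave open whether some density, depending on the wave number, is
non-scattering.

We answer this question for ellipsoids in any dimension, in particular
for triaxial ellipsoids in $\R^3$. Let $n>1$ be the refractive index, let
$a_1$ and $a_d$ be the longest and the shortest semi-axis, and let
$\ve=(1-a_d^2/a_1^2)^{1/2}$ be the {\bf eccentricity}. If $n\ve^2<1$,
then the incident part of every transmission eigenfunction at a positive
wave number is a Herglotz wave. Such an ellipsoid is thus non-scattering
at infinitely many wave numbers, just like a ball. If $n\ve^2>1$, then
every non-zero Herglotz wave is scattered at every wave number, although
the boundary is analytic and strictly convex. The critical value
$\ve=1/\sqrt n$, which we do not treat, is the eccentricity of Descartes'
perfectly focusing lens.

The paper is arranged as follows. Section \ref{sec:setup} introduces
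confocal coordinates. In section \ref{sec:patterns} we characterize
Herglotz waves by the condition that their boundary values be far field
patterns. We then conjugate the Helmholtz equation by the data-to-pattern
operator. The conjugated equation is still coercive up to a compact term
when $n\ve^2<1$ (Proposition \ref{prop:garding}), and a comparison of
Fredholm indices gives the positive result, Theorem \ref{thm:below}. The
negative result, Theorem \ref{thm:above}, rests on an explicit formula
for the density of the interior field (Proposition \ref{prop:density}).
Both are combined in the main result, Theorem \ref{thm:main}.

\section{Transmission pairs and confocal coordinates} \label{sec:setup}

Fix $d\ge2$ and $a_1\ge\dots\ge a_d>0$, and put
$$
A=\operatorname{diag}(a_j)\ ,\qquad Q(x)=\sum_j x_j^2/a_j^2\ ,\qquad
E=\{x\in\R^d\mid Q(x)<1\}\ .
$$
Let $n>1$, $k>0$ and $\delta=(n-1)k^2$. We write $S$ for the unit sphere,
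$H^r$ for its Sobolev spaces, and $(\cdot,\cdot)$, $\|\cdot\|$ for the
scalar product and norm of $L^2(S)$. The dot product is always complex
bilinear. For a distribution $g$ on $S$ let
$$
\mathcal H_kg(x)=\int_S e^{ikx\cdot\theta}g(\theta)\,d\theta\ .
$$
The map $\mathcal H_k$ is injective. If $g\in L^2(S)$, then
$\mathcal H_kg$ is called a {\bf Herglotz wave} with density $g$.

\begin{definition}
A {\bf transmission pair} at $k$ is a pair $u,v\in L^2(E)$ with
$$
(\Delta+nk^2)u=0\ ,\qquad(\Delta+k^2)v=0\ ,\qquad w:=u-v\in H^2_0(E)\ .
$$
If a non-zero pair exists, $k$ is a {\bf transmission eigenvalue}.
\end{definition}

An incident wave is not scattered by $E$ if and only if its restriction
to $E$ is the component $v$ of a transmission pair (see \cite{ck},
\cite{cvsurvey}). The function $w$ solves the Dirichlet problem for
$(\Delta+k^2)(\Delta+nk^2)$, and $\delta v=-(\Delta+nk^2)w$. Hence $u$,
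$v$ and $w$ are smooth up to the boundary.

We identify $\partial E$ with $S$ by $x=Ay$ and denote boundary values by
$\phi|_S$. The vector $N=A^{-1}y$ is an outer normal with $|N|\ge1/a_1$,
and the surface measure is $\det A\,|N|\,dy$. Put $\nu=N/|N|$ and
$\partial_N=N\cdot\nabla$. In principal symbols, covectors are identified
with tangent vectors $\tau$ of $\partial E$. The rotation fields
$M_{ij}=y_i\partial_{y_j}-y_j\partial_{y_i}$ on $S$ and the components
$T_j$ of the tangential gradient of $\partial E$ satisfy
\begin{equation} \label{eq:tangential}
M_{ij}=a_ia_j|N|(\nu_i\partial_j-\nu_j\partial_i)\ ,\qquad
T_j=\frac1{|N|}\sum_i\frac{\nu_i}{a_ia_j}M_{ij}\ ,
\end{equation}
where $\partial_j=\partial/\partial x_j$.

For $s>-a_d^2$ let
$$
A_s=(A^2+s)^{1/2}\ ,\qquad b_j=\frac1{a_j^2+s}\ ,\qquad
m=\sum_jb_jy_j^2\ .
$$
Thus $b_1\le\dots\le b_d$. With $I=(-a_d^2,0)$, the map
$(s,y)\mapsto A_sy$ is a diffeomorphism of $I\times S$ onto the
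complement in $E$ of the flat focal ellipsoid. We have
$2\partial_s=A_s^{-1}y\cdot\nabla$, and $A_s^{-1}y$ is normal to $A_sS$.
Together with Lagrange's identity this gives
$$
dx=m\,d\varpi\,dy\ ,\qquad
m|\nabla\phi|^2=4|\partial_s\phi|^2+\sum_{i<j}b_ib_j|M_{ij}\phi|^2\ ,
$$
where $d\varpi=\frac12\det A_s\,ds$. We regard functions on $E$ as
$L^2(S)$-valued functions of $s$ and put
$$
\ell_s(f)=\sum_{i<j}b_ib_j\|M_{ij}f\|^2\ ,\qquad
L_s=\sum_{i<j}b_ib_jM_{ij}^2+k^2m\ .
$$
The operator $L_s$ is elliptic and self-adjoint on $S$. For
$t\in\{0,\delta\}$, the form of $-(\Delta+k^2+t)$ on $H^1(E)$ becomes
\begin{equation} \label{eq:form}
\fa_t(\phi,\chi)=\int_I\Big(4(\partial_s\phi,\partial_s\chi)
-(L_s\phi,\chi)-t(m\phi,\chi)\Big)\,d\varpi\ .
\end{equation}
Lower order terms will be measured by
$$
\|\phi\|_*^2=\int_Ib_d\|\phi\|^2\,d\varpi\ \ge\ \|\phi\|_{L^2(E)}^2\ .
$$

\begin{lemma} \label{lem:compact}
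The space $H^1(E)$ embeds compactly into the space with norm
$\|\cdot\|_*$.
\end{lemma}
\begin{proof}
Let $\rho=(a_d^2+s)^{1/2}$ and let $p$ be the number of $j$ with
$a_j=a_d$. The measure $b_d\,d\varpi$ is comparable to $\rho^{p-1}d\rho$,
and $4|\partial_s\phi|^2=b_d|\partial_\rho\phi|^2$. Integrating
$\partial_\rho\phi$ from the boundary, we get
$\rho^{p-1}\|\phi(\rho)\|^2\le C\|\phi\|_{H^1(E)}^2$ by the
Cauchy--Schwarz inequality. So the region $\rho<\eta$ contributes at most
$C\eta\|\phi\|^2_{H^1(E)}$ to $\|\phi\|_*^2$. On its complement,
Rellich's compactness theorem applies.
\end{proof}

Consequently,
\begin{equation} \label{eq:norm}
\int_I\Big(4\|\partial_s\phi\|^2+\big((2k^2b_d-L_s)\phi,\phi\big)\Big)
\,d\varpi
\end{equation}
is the square of an equivalent Hilbert norm on $H^1(E)$. Conversely,
suppose that \eqref{eq:norm} is finite for a function $\phi$ on
$I\times S$. If $p\ge2$, the focal ellipsoid has codimension at least
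two, so $\phi\in H^1(E)$. If $p=1$, then $\phi\in H^1(E)$ if and only if
its traces on the two sides of the focal ellipsoid agree, that is, if
$\lim_{\rho\to0}\phi\in L^2(S)$ is even in $y_d$.

\section{Far field patterns} \label{sec:patterns}

We use the standard facts on exterior problems, layer potentials and
Dirichlet-to-Neumann operators of smooth boundaries, see \cite{ck} and
\cite{taylor}, Chapters 7, 9 and 12.

\subsection{The data-to-pattern operator}

Let $\Phi_k$ be the outgoing fundamental solution of $-(\Delta+k^2)$.
Near infinity, a radiating solution has the form $U=\Phi_k*\mu$ with
$\mu$ compactly supported. We call
$$
U^\infty(y)=\langle\mu,e^{iky\cdot x}\rangle\ ,\qquad y\in S\ ,
$$
its {\bf pattern}. Up to a constant, this is the usual far field in the
direction $-y$. With $R_{ij}=x_i\partial_j-x_j\partial_i$ we have
\begin{equation} \label{eq:patterns}
(\partial_jU)^\infty=-iky_jU^\infty\ ,\qquad
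(R_{ij}U)^\infty=M_{ij}U^\infty\ .
\end{equation}

For $f\in H^{-1/2}$, let $U_f$ be the radiating solution outside $E$ with
$\partial_NU_f=f$, and put $Gf=U_f^\infty$. This is the data-to-pattern
operator of the factorization method (\cite{kg}). Through our
identification of $\partial E$ with $S$, its source and target are spaces
of functions on the same manifold. It maps $H^{-1/2}$ continuously to
$C^\infty(S)$, commutes with the reflection in $y_d$, and is injective by
Rellich's lemma. The space $GC^\infty(S)$ contains the spherical
harmonics, which are the patterns of multipoles at the origin. It is
therefore dense in every $H^r$.

\begin{lemma} \label{lem:commute}
\begin{enumerate}
\item The operator $G$ commutes with $L_s$ for all $s\in I$.
\item We have $y_jG=GY_j$ on $H^{1/2}$, where $Y_j$ is a
  pseudodifferential operator of order one with principal symbol
  $-k^{-1}(\tau_j+i\nu_j|\tau|)$. Moreover, $\sum_jY_j^2=1$.
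\end{enumerate}
\end{lemma}
\begin{proof}
(1) We start from the kernel identity behind the classical integral
equations for Mathieu and ellipsoidal wave functions
(cp.~\cite{arscott}). Let $K=e^{iky\cdot A_{s'}\theta}$ with $s'\ge0$ and
$y,\theta\in S$. Differentiation gives
$$
\big((M^y_{ij})^2-(M^\theta_{ij})^2\big)K
=-k^2(a_j^2-a_i^2)(y_i^2\theta_j^2-y_j^2\theta_i^2)K\ .
$$
We multiply by $b_ib_j$ and sum over $i<j$. Since
$b_ib_j(a_j^2-a_i^2)=b_i-b_j$, the right hand side becomes
$-k^2\sum_ib_i(y_i^2-\theta_i^2)K$. Hence $L_s^yK=L_s^\theta K$.

Now put $\mathcal R=\sum_{i<j}b_ib_jR_{ij}^2-\sum_jb_j\partial_j^2$, so
that $\mathcal Re^{ikx\cdot\theta}=L_s^\theta e^{ikx\cdot\theta}$. We
have shown that
\begin{equation} \label{eq:jets}
(\mathcal RU)(A_{s'}y)=L_s^y\big(U(A_{s'}y)\big)
\end{equation}
for plane waves $U$. Both sides are linear forms in the $2$-jet of $U$ at
$A_{s'}y$. The $2$-jets of plane waves span all $2$-jets satisfying the
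Helmholtz equation at that point, because a quadratic polynomial
vanishing on $S$ is a multiple of $\theta\cdot\theta-1$. So
\eqref{eq:jets} holds for $U=U_f$ with $f$ smooth. Differentiating at
$s'=0$ gives $\partial_N\mathcal RU_f=L_sf$. On the other hand,
$(\mathcal RU_f)^\infty=L_sGf$ by \eqref{eq:patterns}.

(2) By \eqref{eq:patterns} we can take
$Y_jf=\frac ik\partial_N\partial_jU_f$. The exterior operator
$\Lambda^e:U|_S\mapsto\partial_NU$ is an invertible pseudodifferential
operator with principal symbol $-|N||\tau|$, and
$$
Y_j=\tfrac ik\,\Lambda^e\big(T_j+\nu_j|N|^{-1}\Lambda^e\big)
(\Lambda^e)^{-1}\ .
$$
This gives the symbol. The last assertion follows from $\sum y_j^2=1$ and
the injectivity of $G$.
\end{proof}

We let $G$ and its $L^2(S)$-adjoint $G^*$ act on functions on $E$, by
applying them for each fixed $s$. Both commute with $\partial_s$, with
the self-adjoint operators $L_s$ and with the reflection in $y_d$. Hence
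they are bounded on $H^1(E)$ and on $H_0^1(E)$, they commute with taking
boundary values, and they are adjoint to each other for the norm
\eqref{eq:norm}. Both are injective, so both have dense range in
$H^1_0(E)$.

\subsection{Herglotz waves and boundary operators}

For $t\in\{0,\delta\}$, let $Z_t$ be the kernel of $\Delta+k^2+t$ on
$H_0^1(E)$. A function $\psi\in H^{1/2}$ is the boundary value of a
solution of $(\Delta+k^2+t)\phi=0$ if and only if it is orthogonal to
$\partial_NZ_t$. The map $\partial_N$ is injective on $Z_t$.

The function $\mathcal H_kg|_S$ is the pattern of the single layer
potential $\int_S\Phi_k(x-A\theta)g(\theta)d\theta$. By the jump
relations,
\begin{equation} \label{eq:single}
\mathcal H_kg|_S=GJg\ ,
\end{equation}
where $J$ is the sum of a non-zero constant and a pseudodifferential
operator of order $-1$. In particular, $J$ is Fredholm of index zero on
each $H^r$.

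\begin{lemma} \label{lem:criterion}
Let $r\ge-1/2$. A solution $v\in H^1(E)$ of $(\Delta+k^2)v=0$ equals
$\mathcal H_kg$ for some $g\in H^r$ if and only if $v|_S\in GH^r$.
\end{lemma}
\begin{proof}
Necessity is \eqref{eq:single}. For $z\in Z_0$, Green's formula gives
$\int_Se^{iky\cdot A\theta}\partial_Nz(\theta)\,d\theta=0$ for all
$y\in S$. Hence $\partial_NZ_0\subset\ker J$. On the other hand,
$\mathcal H_k$ maps $\ker J$ injectively to $Z_0$. So
$\ker J=\partial_NZ_0$, and every element of $Z_0$ is a Herglotz wave
with smooth density.

It follows that $GJH^r$ has codimension $\dim Z_0$ in $GH^r$. By
\eqref{eq:single} it is contained in the subspace orthogonal to
$\partial_NZ_0$. That subspace has the same codimension, since $GH^r$ is
dense in $L^2(S)$, so the two coincide. Thus $v|_S\in GH^r$ implies
$v|_S=\mathcal H_kg|_S$ with $g\in H^r$, and then
$v-\mathcal H_kg\in Z_0$.
\end{proof}

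We do not want to exclude Dirichlet eigenvalues, and therefore modify the
Poisson operators by terms of finite rank. By density, there is a
projection $\Pi_t$ of $L^2(S)$ with kernel $(\partial_NZ_t)^\perp$ and
range in $GC^\infty(S)$. Let $P_t\psi$ be the solution of
$(\Delta+k^2+t)\phi=0$ which has boundary value $\psi-\Pi_t\psi$ and is
orthogonal to $Z_t$ in $L^2(E)$. Every solution $\phi\in H^1(E)$ of this
equation satisfies
\begin{equation} \label{eq:modZ}
\phi-P_t(\phi|_S)\in Z_t\ .
\end{equation}
We put
$$
\Lambda_t=\partial_NP_t\ ,\qquad D=\Lambda_\delta-\Lambda_0\ ,\qquad
\Theta_l\psi=(\partial_lP_0\psi)|_S\ .
$$
The modification changes the usual parametrices by smoothing operators
only. So $\Theta_l$ and $\Lambda_t$ are pseudodifferential operators of
order one, and $\Lambda_t$ has principal symbol $|N||\tau|$. A potential
first enters the symbol of a Dirichlet-to-Neumann operator in order $-1$,
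so $D$ has order $-1$.

\begin{lemma} \label{lem:theta}
For $r=\pm1/2$ we have $\Theta_lG=G\wt\Theta_l$ on $H^r$, where
$\wt\Theta_l-iky_l$ is compact on $H^r$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:criterion} and the closed graph theorem,
$P_0G=\mathcal H_kB$ with $B$ bounded on $H^r$. By \eqref{eq:single},
$JB-1$ has finite rank. Since
$\partial_l\mathcal H_kg=\mathcal H_k(ik\theta_lg)$, we can take
$\wt\Theta_l=ikJy_lB=iky_lJB+ik[J,y_l]B$.
\end{proof}

\section{The conjugated Dirichlet problem} \label{sec:below}

Throughout this section we assume $n\ve^2<1$.

\begin{definition}
For $t\in\{0,\delta\}$, the {\bf conjugated form} is
$$
\ta_t(\phi,\chi)=\fa_0(\phi,\chi)
-t\int_I\sum_jb_j\,(Y_j\phi,Y_j^*\chi)\,d\varpi\ .
$$
\end{definition}

The name is explained by the relation
\begin{equation} \label{eq:intertwine}
\fa_t(G\phi,\chi)=\ta_t(\phi,G^*\chi)\ ,\qquad\phi,\chi\in H^1(E)\ ,
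\end{equation}
which follows from \eqref{eq:form} and Lemma \ref{lem:commute}. The
assumption on the eccentricity enters through the next estimate only.

\begin{proposition} \label{prop:garding}
The form $\ta_t$ is bounded on $H^1(E)$, and there are $c,C>0$ with
$$
\re\ta_t(\phi,\phi)\ge c\|\phi\|^2_{H^1(E)}-C\|\phi\|_*^2\ .
$$
\end{proposition}
\begin{proof}
Only $t=\delta$ needs an argument. By \eqref{eq:tangential}, the symbol
of $M_{ij}$ is a nowhere vanishing multiple of
$\omega_{ij}=\nu_i\tau_j-\nu_j\tau_i$. We have
$$
\tau_j=\sum_i\nu_i\omega_{ij}\ ,\qquad
\nu_j|\tau|=-\sum_i\frac{\tau_i}{|\tau|}\,\omega_{ij}\ .
$$
So $Y_j$ and $Y_j^*$ have the form $\sum_iC_iM_{ij}+C_0$ with operators
$C_0,\dots,C_d$ of order zero, independent of $s$. Since
$b_i\ge a_1^{-2}$ on $I$, we obtain
$$
\sum_jb_j\big(\|Y_jf\|^2+\|Y_j^*f\|^2\big)
\le C\big(\ell_s(f)+b_d\|f\|^2\big)
$$
for $f\in H^1$ and $s\in I$. This proves boundedness.

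For the lower bound, note that $\frac12(Y_j+Y_j^*)-\frac ikT_j$ has order
zero and that $\re(Y_jf,Y_j^*f)\le\|\frac12(Y_j+Y_j^*)f\|^2$. Using
$\sum Y_j^2=1$ and $b_j\ge b_1$, we get for every $\eta>0$
\begin{align}
\re\sum_jb_j(Y_jf,Y_j^*f)
&=b_1\|f\|^2+\sum_j(b_j-b_1)\re(Y_jf,Y_j^*f) \notag\\
&\le\frac{1+\eta}{k^2}\sum_j(b_j-b_1)\|T_jf\|^2+C_\eta b_d\|f\|^2\ .
\label{eq:upper}
\end{align}
The last sum can be estimated pointwise. A real vector $\xi$ and a
complex antisymmetric matrix $\Omega$ satisfy
$\sum_j|\sum_i\xi_i\Omega_{ij}|^2\le|\xi|^2\sum_{i<j}|\Omega_{ij}|^2$, as
one sees by rotating $\xi$ into a coordinate axis. We take
$$
\Omega_{ij}=\sqrt{b_ib_j}\,M_{ij}f\ ,\qquad
\xi_i=\frac{\nu_i}{|N|a_i\sqrt{b_i}}\ .
$$
Then $\sum_i\xi_i\Omega_{ij}=a_j\sqrt{b_j}\,T_jf$ by
\eqref{eq:tangential}. Since $s<0$, we have $a_i^2b_i\ge a_1^2b_1$, and
with $|N|\ge1/a_1$ this gives $|\xi|^2\le1/b_1$. Therefore
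$$
\sum_jb_1a_j^2b_j\|T_jf\|^2\le\ell_s(f)\ .
$$
Finally,
$$
b_j-b_1=\Big(\frac{a_1^2}{a_j^2}-1\Big)b_1a_j^2b_j
\le\frac{\ve^2}{1-\ve^2}\,b_1a_j^2b_j\ .
$$
Inserting both inequalities into \eqref{eq:upper} yields
$$
\delta\re\sum_jb_j(Y_jf,Y_j^*f)
\le(1+\eta)\frac{(n-1)\ve^2}{1-\ve^2}\,\ell_s(f)
+\delta C_\eta b_d\|f\|^2\ .
$$
The fraction is less than one exactly when $n\ve^2<1$. We choose $\eta$
small and integrate over $I$.
\end{proof}

We will use the following well-known principle twice.

\begin{lemma} \label{lem:index}
Let $F,\wt F:X_1\to X_2$ be Fredholm operators of index zero between
Hilbert spaces. Let $G_i$ be bounded injective operators on $X_i$ such
that $FG_1=G_2\wt F$ and $G_2$ has dense range. If $Fx\in G_2X_2$, then
$x\in G_1X_1$.
\end{lemma}
\begin{proof}
The map $G_1:\ker\wt F\to\ker F$ is injective, and the map
$\operatorname{coker}\wt F\to\operatorname{coker}F$ induced by $G_2$ is
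surjective. As the indices agree, both are bijective. So $Fx=G_2h$
implies $h=\wt Ff$ for some $f$, and $x-G_1f\in\ker F=G_1\ker\wt F$.
\end{proof}

\begin{proposition} \label{prop:dtn}
Let $t\in\{0,\delta\}$.
\begin{enumerate}
\item We have $\partial_NZ_t\subset GH^{-1/2}$, and
  $\Lambda_tG=G\wt\Lambda_t$ with a bounded operator
  $\wt\Lambda_t:H^{1/2}\to H^{-1/2}$.
\item The commutators $[\wt\Lambda_t,y_l]:H^{1/2}\to H^{-1/2}$ are
  compact.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) The forms $\fa_t$ and $\ta_t$ define operators $F$ and $\wt F$ from
$H_0^1(E)$ to its antidual. They are Fredholm of index zero by
Proposition \ref{prop:garding} and Lemma \ref{lem:compact}. By
\eqref{eq:intertwine}, Lemma \ref{lem:index} applies with $G_1=G$ and
with $G_2$ the transpose of $G^*$.

Let $\phi\in H^1(E)$ solve $(\Delta+k^2+t)\phi=0$ with $\phi|_S=Gf$ and
$f\in H^{1/2}$. Choose an extension $\phi_0\in H^1(E)$ of $f$. Then
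$\phi-G\phi_0\in H^1_0(E)$, and $F$ maps it to
$-\ta_t(\phi_0,G^*\,\cdot\,)$, which lies in the range of $G_2$. Hence
$\phi=G\wt\phi$ with $\wt\phi\in H^1(E)$ and $\wt\phi|_S=f$. Since $G^*$
has dense range, $\ta_t(\wt\phi,\cdot)$ vanishes on $H_0^1(E)$. So there
is $h\in H^{-1/2}$ with
$$
\ta_t(\wt\phi,\chi)=\det A\cdot(h,\chi|_S)\quad
\mbox{for all }\chi\in H^1(E)\ .
$$
Green's formula and \eqref{eq:intertwine} show that $\partial_N\phi=Gh$.

For $\phi\in Z_t$ this is the first assertion. Applying it to the
functions $P_tGf$ and using the closed graph theorem, we find a bounded
operator $\wt P:H^{1/2}\to H^1(E)$ with $P_tG=G\wt P$. The operator
$f\mapsto\wt Pf|_S-f$ has finite rank, and $\wt\Lambda_t$ is given by
\begin{equation} \label{eq:weakdtn}
\ta_t(\wt Pf,\chi)=\det A\cdot(\wt\Lambda_tf,\chi|_S)\ .
\end{equation}

(2) Let $\vartheta$ be the product of $y_l$ with a real cut-off function
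of $s$, equal to one near $0$ and to zero near $-a_d^2$. Since
$[Y_j^2,y_l]$ has order one, the form
$\mathfrak c(\phi,\chi)=\ta_t(\vartheta\phi,\chi)
-\ta_t(\phi,\vartheta\chi)$ satisfies
$$
|\mathfrak c(\phi,\chi)|\le C\big(\|\phi\|_{H^1(E)}\|\chi\|_{L^2(E)}
+\|\phi\|_{L^2(E)}\|\chi\|_{H^1(E)}\big)\ .
$$
It is therefore a compact form on $H^1(E)$. Let $f_i\to0$ weakly in
$H^{1/2}$ and put $z_i=\wt P(y_lf_i)-\vartheta\wt Pf_i$. By
\eqref{eq:weakdtn},
\begin{equation} \label{eq:commutator}
\det A\cdot\big([\wt\Lambda_t,y_l]f_i,\chi|_S\big)
=\ta_t(z_i,\chi)+\mathfrak c(\wt Pf_i,\chi)\ .
\end{equation}
The last term tends to zero uniformly for bounded $\chi$. Hence
$\ta_t(z_i,\cdot)\to0$ in norm on $H^1_0(E)$. Moreover, $z_i\to0$ weakly
in $H^1(E)$, and $z_i|_S\to0$ in $H^{1/2}$ because $z_i|_S$ is the image
of $f_i$ under an operator of finite rank. We subtract from $z_i$ an
extension of $z_i|_S$ which tends to zero, and apply Proposition
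\ref{prop:garding} and Lemma \ref{lem:compact}. This gives $z_i\to0$ in
$H^1(E)$. Now \eqref{eq:commutator} shows that
$[\wt\Lambda_t,y_l]f_i\to0$ in $H^{-1/2}$.
\end{proof}

These preparations lead to the first half of our result.

\begin{theorem} \label{thm:below}
Let $n>1$ and $n\ve^2<1$. For every transmission pair $(u,v)$ at a wave
number $k>0$, the function $v$ is a Herglotz wave with density in
$H^{1/2}$.
\end{theorem}

\subsection{Proof of Theorem \ref{thm:below}}

Let $\psi=u|_S=v|_S$. By Lemma \ref{lem:criterion}, we have to show that
$\psi\in GH^{1/2}$. We derive an equation for $\psi$ to which Lemma
\ref{lem:index} applies.

The function $w=u-v$ and its gradient vanish on $\partial E$. So its
Hessian on $\partial E$ is a scalar function times $(N_iN_j)_{i,j}$.
Since $\Delta w|_S=-\delta\psi$, it follows that
$$
\partial_N\partial_lw=-\delta N_l\psi\ .
$$
The derivatives $\partial_lu$ and $\partial_lv$ solve the same equations
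as $u$ and $v$, and they have a common boundary value $\psi_l$. By
\eqref{eq:modZ} and Proposition \ref{prop:dtn}(1) we obtain
$$
D\psi\in GH^{-1/2}\ ,\qquad D\psi_l+\delta N_l\psi\in GH^{-1/2}\ .
$$
Furthermore, $\psi_l-\Theta_l\psi=\partial_lz|_S$ for some $z\in Z_0$.
This lies in $GH^{1/2}$, because $z$ is a Herglotz wave with smooth
density. The operator $D$ maps $GH^{1/2}$ to $GH^{-1/2}$, and $\Theta_l$
preserves $GH^{-1/2}$. Hence
\begin{equation} \label{eq:F}
F\psi\in GH^{-1/2}\ ,\qquad\mbox{where}\quad
F=\sum_l\Theta_l\big(\delta N_l+[D,\Theta_l]\big)\ .
\end{equation}

As $D$ has order $-1$, the operators $\Theta_l[D,\Theta_l]$ have order
zero. Since $\sum_lN_l\Theta_l=\Lambda_0$, the operator $F$ has the
positive principal symbol $\delta|N||\tau|$. So $F:H^{1/2}\to H^{-1/2}$
is Fredholm of index zero.

With $\wt D=\wt\Lambda_\delta-\wt\Lambda_0$ we have $FG=G\wt F$ for
$$
\wt F=\sum_l\wt\Theta_l\big(\delta a_l^{-1}Y_l+[\wt D,\wt\Theta_l]\big)
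:H^{1/2}\to H^{-1/2}\ .
$$
By Lemma \ref{lem:theta} and Proposition \ref{prop:dtn}(2), $\wt F$
differs from $ik\delta\sum_lN_lY_l$ by a compact operator. By Lemma
\ref{lem:commute}(2), the latter has principal symbol
$$
-i\delta\sum_lN_l(\tau_l+i\nu_l|\tau|)=\delta|N||\tau|\ .
$$
Thus $\wt F$ is Fredholm of index zero as well. Lemma \ref{lem:index} and
\eqref{eq:F} give $\psi\in GH^{1/2}$. \qed

\section{Saddle points on the complex sphere} \label{sec:above}

\subsection{The density of the interior field}

Put $\kappa=\sqrt n\,k$ and $\Phi=\Phi_1$, and define the radial function
$\Psi$ by $\nabla\Phi(\xi)=\Psi(\xi)\,\xi$. Near the origin,
$\Psi(\xi)=-|S|^{-1}|\xi|^{-d}+O(|\xi|^{1-d})$. The following proposition
holds for every eccentricity.

\begin{proposition} \label{prop:density}
Let $(u,v)$ be a transmission pair with $v=\mathcal H_kg$ for a
distribution $g$. Then $u=\mathcal H_\kappa\sigma$, where
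\begin{equation} \label{eq:density}
\sigma(\theta)=-\delta\kappa^{d-2}\det A
\int_S\Psi(\kappa A\theta-kA\theta')\,g(\theta')\,d\theta'\ .
\end{equation}
In particular, $\sigma$ is real analytic on $S$. On $S\cap\mathcal U$ it
agrees with a holomorphic function on
$$
\mathcal U=\big\{\theta\in\C^d\ \big|\ a_1\re\theta_1
-|\im(a_2\theta_2,\dots,a_d\theta_d)|>a_1/\sqrt n\big\}\ .
$$
\end{proposition}
\begin{proof}
The function $u|_S=v|_S$ is the pattern, at wave number $\kappa$, of a
source on $n^{-1/2}\partial E\subset E$. The field of this source is
smooth near $\partial E$. By Lemma \ref{lem:criterion} with $\kappa$ in
place of $k$, we get $u=\mathcal H_\kappa\sigma$ with $\sigma$ smooth.

Let $\mu_u$ and $\mu_v$ be the images of $\sigma\,d\theta$ and
$g\,d\theta$ under $\theta\mapsto\kappa A\theta$ and
$\theta\mapsto kA\theta$, respectively, and put $\mu=\mu_u-\mu_v$. Then
$\langle\mu,e^{iy\cdot\xi}\rangle=w(Ay)$ vanishes on $S$ together with
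its gradient. By Rellich's lemma, $\Phi*\mu$ and all $\Phi*(\xi_j\mu)$
vanish outside $\kappa\overline E$. There we obtain
\begin{align*}
0&=\sum_ja_j^{-2}\Big(\xi_j\,\partial_j(\Phi*\mu)
+\partial_j\big(\Phi*(\xi_j\mu)\big)\Big)\\
&=\int\big(Q(\xi)-Q(\xi')\big)\Psi(\xi-\xi')\,d\mu(\xi')\ .
\end{align*}
Since $Q$ is constant on the support of $\mu_u$ and on that of $\mu_v$,
this says
\begin{equation} \label{eq:poisson}
(Q-\kappa^2)\cdot\Psi*\mu_u=(Q-k^2)\cdot\Psi*\mu_v\ .
\end{equation}
Let $\xi=\kappa A\theta+h\nu$ approach $\kappa\,\partial E$ along the
outer normal. Then $Q(\xi)-\kappa^2\sim2\kappa|N|h$, and $\mu_u$ has
surface density $\sigma/(\kappa^{d-1}\det A\,|N|)$. To leading order,
$-2h\Psi$ is the Poisson kernel of a half space. So the left hand side of
\eqref{eq:poisson} tends to $-\sigma(\theta)/(\kappa^{d-2}\det A)$. This
proves \eqref{eq:density}.

The function $\Psi$ is a multivalued holomorphic function of
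$\xi\cdot\xi\in\C\smallsetminus\{0\}$. Write $\xi=(\xi_1,\xi'')$. If
$\xi\cdot\xi=0$, then
$2(\re\xi_1)^2=|\xi''\cdot\xi''|-\re(\xi''\cdot\xi'')\le2|\im\xi''|^2$.
Hence $\Psi$ extends holomorphically to the convex set
$\re\xi_1>|\im\xi''|$. This set contains $\kappa A\theta-kA\theta'$ for
all $\theta\in\mathcal U$ and $\theta'\in S$.
\end{proof}

When $n\ve^2>1$, the set $\mathcal U$ contains an asymptotic direction of
the complex quadric $Q=1$. This is the reason for the second half of our
result.

\begin{theorem} \label{thm:above}
Let $n\ve^2>1$ and $k>0$. If $(u,v)$ is a transmission pair at $k$ with
$v=\mathcal H_kg$ for a distribution $g$, then $g=0$.
\end{theorem}

\subsection{Proof of Theorem \ref{thm:above}}

Steepest descent on the complexified boundary was used for the planar
Pompeiu problem in \cite{gs} and for planar scattering in \cite{hv}. We
apply the method to the integral $u=\mathcal H_\kappa\sigma$, on the
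complex sphere of directions $S_\C=\{\theta\cdot\theta=1\}$.

Put $\lambda=1/(\ve\sqrt n)<1$, and define $\zeta>0$ by
$\cosh\zeta=1/\ve$, so that $a_d=a_1\tanh\zeta$. Let
$\Gamma_\beta\in{\rm SO}(d,\C)$ fix $\theta_2,\dots,\theta_{d-1}$ and
send $(\theta_1,\theta_d)$ to
$$
(\theta_1\cosh\beta-i\theta_d\sinh\beta\ ,\
i\theta_1\sinh\beta+\theta_d\cosh\beta)\ .
$$
Let $e_1$ be the first basis vector. The point
$\theta_*=\Gamma_\zeta e_1=(\cosh\zeta,0,\dots,0,i\sinh\zeta)$ satisfies
$Q(\theta_*)=0$. For $\theta\in S$ and $0\le\beta\le\zeta$ we have
\begin{equation} \label{eq:height}
\re(\theta_*\cdot\Gamma_\beta\theta)=\theta_1\cosh(\zeta-\beta)\ .
\end{equation}
If $\theta_1>0$, then $\Gamma_\beta\theta\in\mathcal U$ if and only if
this number exceeds $\lambda$. Indeed,
$a_1\cosh\beta-a_d\sinh\beta=a_1\ve\cosh(\zeta-\beta)$.

We first deform the contour. Fix $\lambda'\in(\lambda,1)$. There is a
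smooth function $\beta:[-1,1]\to[0,\zeta]$ which vanishes for
$\theta_1\le\ve\lambda'$, equals $\zeta$ near $1$, and satisfies
$$
\lambda<\theta_1\cosh\big(\zeta-\beta(\theta_1)\big)<1
\quad\mbox{for }\ve\lambda'\le\theta_1<1\ .
$$
It is obtained by a partition of unity, since for each $\theta_1$ the
admissible values form a non-empty interval. The homotopy
$\Gamma_{h\beta(\theta_1)}\theta$, $0\le h\le1$, moves only the cap
$\theta_1\ge\ve\lambda'$, fixes its boundary, and keeps it inside
$\mathcal U$. The measure $d\theta$ is the restriction of an invariant
holomorphic form of top degree on $S_\C$. By Stokes' theorem, we may
compute the entire function $u$ on the deformed sphere. On it,
$\re(\theta_*\cdot\theta)<1$ for $\theta\ne\theta_*$ by
\eqref{eq:height}. Near $\theta_*$ it coincides with
$\Gamma_\zeta\Sigma$, where $\Sigma\subset S$ is a small cap around
$e_1$.

For $\omega\in S_\C$ near $\theta_*$, choose
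$\gamma_\omega\in{\rm SO}(d,\C)$ depending holomorphically on $\omega$,
with $\gamma_\omega e_1=\omega$ and $\gamma_{\theta_*}=\Gamma_\zeta$. A
further small deformation replaces $\Gamma_\zeta\Sigma$ by
$\gamma_\omega\Sigma$. For some $\lambda''<1$ we get, as $r\to+\infty$,
$$
u(-ir\omega)=\int_\Sigma e^{\kappa r\theta_1}
\sigma(\gamma_\omega\theta)\,d\theta+O(e^{\lambda''\kappa r})\ .
$$
This holds uniformly for $\omega$ near $\theta_*$ and, after increasing
$\lambda''$, with the same kind of bound for all derivatives of the
remainder. Laplace's method gives an asymptotic expansion
\begin{equation} \label{eq:expansion}
u(-ir\omega)\sim e^{\kappa r}r^{(1-d)/2}\,W(1/r,\omega)\ ,\qquad
W(z,\omega)=\sum_{j\ge0}\sigma_j(\omega)z^j\ ,
\end{equation}
which may be differentiated term by term. The $\sigma_j$ are holomorphic,
and $\sigma_0=(2\pi/\kappa)^{(d-1)/2}\sigma$. In polar coordinates, the
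equation for $u$ turns into the formal identity
\begin{equation} \label{eq:formal}
\Big(\Delta_S+\partial_zz^2\partial_z-2\kappa\,\partial_z
-\tfrac14(d-1)(d-3)\Big)W=0\ .
\end{equation}

Next we bring in the boundary conditions. For $\theta\in S$ we have
$k\re(\theta_*\cdot\theta)\le k/\ve=\lambda\kappa$. So for $\omega$ close
to $\theta_*$, the function $v(-ir\omega)$ and its derivatives are
exponentially small compared with $e^{\kappa r}$. Therefore $w=u-v$ has
the expansion \eqref{eq:expansion} too. The entire function $w$ and its
gradient vanish on $\partial E$, hence on the connected complex quadric
$Q=1$. The point $-ir\omega$ lies on this quadric when
$$
q:=Q(\omega)+z^2=0\ ,\qquad z=1/r\ .
$$
At $\theta_*$, the spherical gradient of $Q$ is $2A^{-2}\theta_*$, and
\begin{equation} \label{eq:nonchar}
\nabla_SQ\cdot\nabla_SQ=\frac4{a_1^2\ve^2}\big(a_1^{-2}-a_d^{-2}\big)
\ne0\ .
\end{equation}
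In particular, $Q$ is part of a coordinate system of $S_\C$ at
$\theta_*$. Substituting $Q=-z^2$ in the expansions of $w$ and
$\partial w/\partial Q$, we see that $q^2$ divides $W$ in the ring of
formal power series at $(z,\omega)=(0,\theta_*)$.

Suppose that $W\ne0$, and write $W=q^jW_0$ with $j\ge2$ and $W_0$ not
divisible by $q$. Reducing \eqref{eq:formal} modulo $q^{j-1}$ gives
$$
j(j-1)\big(\nabla_SQ\cdot\nabla_SQ+4z^4\big)\,q^{j-2}W_0\equiv0\ .
$$
The bracket is a unit by \eqref{eq:nonchar}, which is a contradiction.

Hence $W=0$, and $\sigma$ vanishes near $\theta_*$ in $S_\C$. The path
$\Gamma_\beta e_1$ joins $\theta_*$ to $e_1$ inside
$S_\C\cap\mathcal U$. So $\sigma$ vanishes near $e_1$, and by analyticity
on all of $S$. Thus $u=0$. Then $v$ has zero Cauchy data on $\partial E$,
so $v=0$ and $g=0$. \qed

\section{The far field operator}

The {\bf far field operator} $\mathcal F_k$ of $(E,n)$ sends
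$g\in L^2(S)$ to the far field of the wave scattered from the incident
field $\mathcal H_kg$. By Rellich's lemma, its kernel consists of the
densities of the unscattered Herglotz waves. Assigning to such a density
the total and the incident field in $E$ embeds $\ker\mathcal F_k$ into
the space of transmission pairs at $k$. By \cite{cgh}, the positive
transmission eigenvalues of $(E,n)$ form an infinite discrete set.
Theorems \ref{thm:below} and \ref{thm:above} therefore give:

\begin{theorem} \label{thm:main}
Let $E\subset\R^d$, $d\ge2$, be an ellipsoid of eccentricity $\ve$ with
constant refractive index $n>1$.
\begin{enumerate}
\item If $n\ve^2<1$, then for every $k>0$ the kernel of $\mathcal F_k$ is
  isomorphic to the space of transmission pairs at $k$. The wave numbers
  at which some non-zero Herglotz wave is not scattered are exactly the
  positive transmission eigenvalues, and there are infinitely many.
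\item If $n\ve^2>1$, then $\mathcal F_k$ is injective for every $k>0$.
  More generally, $E$ scatters $\mathcal H_kg$ for every non-zero
  distribution $g$ on $S$.
\end{enumerate}
\end{theorem}

Both arguments stop at $n\ve^2=1$. There the constant in Proposition
\ref{prop:garding} degenerates, and the saddle point $\theta_*$ reaches
the boundary of $\mathcal U$. We make no assertion about this value, nor
about indices $n<1$.

\end{document}
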